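\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\nb}{\nabla}
\newcommand{\bb}{\mathbf b}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{A short proof of $W^{1,p}$-solvability\\ for elliptic equations with weak-$L^n$ drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

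\begin{document}
\maketitle

\begin{abstract}
Kim and Tsai proved that the Dirichlet problems for $-\Delta u+\dv(u\bb)$ and its adjoint on a bounded or exterior $C^1$-domain have unique solutions with gradient in $L^p$, $n/(n-1)<p<n$, when $\bb\in L^{n,\infty}$ and $0\le\dv\bb\in L^{n/2,\infty}$. We give a short proof of this theorem. The solution and the test function are cut into layers, and the sign of $\dv\bb$ makes distant layers interact weakly. The proof uses neither iteration nor interpolation, treats both equations at once, and needs no integrability of $\dv\bb$. The accompanying regularity and uniqueness theorems are then derived from it.

\smallskip
\emph{Keywords}: singular drift, gradient estimates, truncation, exterior domain

\emph{MSC (2020)}: 35J15, 35J25, 35B45
\end{abstract}

\section{Introduction}

Throughout, $n\ge3$ and the domain $\Om\subset\R^n$ is either bounded or exterior, with $\R^n$ counted as exterior. We study the Dirichlet problem
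\begin{equation}\label{P}
-\Delta u+\dv(u\bb)=f\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
together with its dual
\begin{equation}\label{D}
\cL v:=-\Delta v-\bb\cdot\nb v=g\ \text{ in }\Om,\qquad v=0\ \text{ on }\partial\Om .
\end{equation}
In the exterior case solutions are also required to decay at infinity. Our standing hypothesis on the drift is
\begin{equation}\label{H}
\beta:=\|\bb\|_{L^{n,\infty}(\Om)}<\infty,\qquad
\int_\Om\bb\cdot\nb\phi\le0\quad\text{whenever }0\le\phi\in C_c^\infty(\Om).
\end{equation}
The second condition says that $\dv\bb\ge0$.

For $\bb\in L^n$ and bounded $\Om$, the $W^{1,p}$-theory needs no sign condition \cite{KK}. For $\bb\in L^{n,\infty}$ it can fail without one \cite{Mo}. Under \eqref{H}, Kim and Tsai \cite[Theorem 2.1]{KT} solved \eqref{P} in $W^{1,p}$ and \eqref{D} in $W^{1,p'}$ for $n'<p<n$, assuming also $\dv\bb\in L^{n/2,\infty}$ when $p<2$. Their proof combines Moser and Stampacchia iterations, Calder\'on--Zygmund estimates in Lorentz spaces and Marcinkiewicz interpolation. On exterior domains it also needs two uniqueness lemmas proved by bootstrapping. Kim, Phan and Tsai \cite{KPT} start from this theorem to treat perturbed drifts, and keep the extra assumption. Kwon \cite{Kw} obtained $W^{1,2+\varepsilon}$-estimates for \eqref{D} without it, and noted that solvability of \eqref{P} for general $f\in W^{-1,p}$, $p<2$, then appeared to be open. The extra assumption is a real restriction.

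\begin{example}
Let $\bb(x)=c(|x|)\,x/|x|^n$, where $c(r)=2^{k(n-2)}$ for $2^k\le r<2^{k+1}$, $k\in\mathbb Z$. Then $|\bb(x)|$ is comparable to $1/|x|$ and \eqref{H} holds, but $\dv\bb$ is a measure carried by the spheres $|x|=2^k$.
\end{example}

Our purpose is to give a short proof of the theorem of Kim and Tsai, under \eqref{H} alone. By duality and the $L^p$-theory of the Laplacian, the task is to bound the drift term, $\int w\,\bb\cdot\nb\phi$ or $\int\phi\,\bb\cdot\nb w$, by $C\|\F\|_p\|\nb\phi\|_{p'}$. Here $2\le p<n$ and $w$ is the Lax--Milgram solution with datum $\dv\F$.

We cut $w$ and $\phi$ into horizontal layers $w_k$ and $\phi_j$, living on sets of measure about $2^k$ and $2^j$, and use the sign of $\dv\bb$ twice. First, the drift term can be dropped when the equation is tested with $w_k$. So $w_k$ is controlled by the values of $\F$ on the set where $\nb w_k\ne0$, and these sets are disjoint. Second, for nonnegative functions $V,\Phi$ the derivative can be moved from one to the other at no cost:
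\begin{equation}\label{swap}
\Big|\int\Phi\,\bb\cdot\nb V\Big|\le
\min\Big\{\|\Phi\|_\infty\int|\bb||\nb V|,\ \ \|V\|_\infty\int|\bb||\nb\Phi|\Big\}.
\end{equation}
For the pair $(w_k,\phi_j)$, one of these two bounds decays geometrically as $k-j\to\infty$ and the other as $k-j\to-\infty$. Summing over $j$ and $k$ gives the estimate.

Several ingredients are old. Testing with truncations goes back to Stampacchia \cite{St}; see \cite{CS} for its use with singular drifts. Indexing level sets by their measure is the method of Talenti \cite{Tal}, which Buccheri \cite{Bu} applied to weak-$L^n$ drifts under a smallness condition. Our layers are those in Tartar's proof of the Sobolev embedding into Lorentz spaces \cite{Tar}, and the double summation is a familiar device, used for example in \cite{KeT}. What we have not found in the literature is \eqref{swap} and its combination with these tools.

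Section \ref{S2} contains the statements. Sections \ref{S3}--\ref{S5} prove the main result, Theorem \ref{T1}, and its $W^{2,q}$ consequence. Sections \ref{S6} and \ref{S7}, which the main result does not need, treat the other theorems of \cite{KT}. No result of \cite{KT} is assumed.

\section{Main results}\label{S2}

We write $\|\cdot\|_p$ for the $L^p(\Om)$-norm, $p'=p/(p-1)$ and $p^*=np/(n-p)$. For $1<p<n$, let $X_p=X_p(\Om)\subset L^{p^*}(\Om)$ be the completion of $C_c^\infty(\Om)$ in the norm $\|\nb\cdot\|_p$. This reflexive space is called $\hat D^{1,p}_0(\Om)$ in \cite{KT}, and equals $W_0^{1,p}(\Om)$ if $\Om$ is bounded. Functions on $\Om$ are extended by zero. Put
\[
\cB(u,v)=\int_\Om(\nb u-u\bb)\cdot\nb v .
\]

\begin{definition}
Let $n'<p<n$. A function $w\in X_p$ is a \emph{$p$-weak solution} of \eqref{P} if $\cB(w,\phi)=\langle f,\phi\rangle$ for all $\phi\in C_c^\infty(\Om)$. It is a $p$-weak solution of \eqref{D} if $\cB(\phi,w)=\langle g,\phi\rangle$ for all such $\phi$. For $p=2$ we say \emph{weak solution}.
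\end{definition}

Hypothesis \eqref{H} is in force in all that follows.

\begin{theorem}\label{T1}
Let $\Om$ be a bounded or exterior $C^1$-domain, $n'<p<n$, and $\F\in L^p(\Om;\R^n)$. Then each of the problems \eqref{P} and \eqref{D}, with right-hand side $\dv\F$, has exactly one $p$-weak solution $w$, and
\begin{equation}\label{main}
\|\nb w\|_p\le C(n,p,\Om)(1+\beta)\|\F\|_p .
\end{equation}
If $p=2$, then $\|\nb w\|_2\le\|\F\|_2$.
\end{theorem}

\begin{remark}
The interval $(n',n)$ is invariant under $p\mapsto p'$. Thus Theorem \ref{T1} contains both parts of \cite[Theorem 2.1]{KT}, including the stated dependence of the constants on $\bb$. For the Laplacian and $n'<p<2$ it also settles the question in \cite{Kw}.
\end{remark}

The next four results correspond to \cite[Theorems 2.2--2.5]{KT}. Integrability of $\dv\bb$ is kept only in Theorem \ref{T2}(i), where $u\dv\bb$ is a term of $\Delta u$.

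\begin{theorem}\label{T2}
Let $\Om$ be a bounded or exterior $C^{1,1}$-domain, $1<q<n/2$, and $f,g\in L^q(\Om)$. Then \eqref{P} and \eqref{D} have unique $q^*$-weak solutions $u$ and $v$. With $C=C(n,q,\Om)$,
\begin{enumerate}[(i)]
\item $\|\nb u\|_{q^*}+\|\nb^2u\|_q\le C(1+\beta+\|\dv\bb\|_{L^{n/2,\infty}})^2\|f\|_q$, provided $\dv\bb\in L^{n/2,\infty}(\Om)$;
\item $\|\nb v\|_{q^*}+\|\nb^2v\|_q\le C(1+\beta)^2\|g\|_q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $\Om$ be a bounded $C^{1,1}$-domain and $v$ the weak solution of \eqref{D}.
\begin{enumerate}[(i)]
\item If $g\in W^{-1,p}(\Om)$, $n<p<\infty$, then $\|v\|_{W_0^{1,n+\varepsilon}}\le C\|g\|_{W^{-1,p}}$ for some $\varepsilon\in(0,p-n]$.
\item If $g\in L^q(\Om)$, $n/2<q<\infty$, then $\|v\|_{W^{2,n/2+\delta}}\le C\|g\|_q$ for some $\delta\in(0,q-n/2]$.
\end{enumerate}
The numbers $\varepsilon,\delta,C$ depend only on $n,\Om,\beta$ and $p$ or $q$.
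\end{theorem}

The last two theorems concern functions $u$ satisfying
\begin{equation}\label{vw}
\int_\Om u\,\cL\phi=0\quad\text{for all compactly supported }\phi\in C^{1,1}(\overline\Om)\text{ with }\phi|_{\partial\Om}=0 .
\end{equation}

\begin{theorem}\label{T4}
Let $\Om$ be a bounded $C^{1,1}$-domain.
\begin{enumerate}[(i)]
\item There is $r=r(n,\Om,\beta)\in(n',\frac n{n-2})$ such that $u=0$ is the only solution of \eqref{vw} in $L^r(\Om)$.
\item If $f\in W^{-1,p}(\Om)$ for all $1<p<n'$, then \eqref{P} has exactly one distributional solution in $\bigcap_{1<p<n'}W_0^{1,p}(\Om)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T5}
Let $\Om$ be an exterior $C^{1,1}$-domain and $n'<p_1\le p_2<\infty$. If $u\in L^{p_1}(\Om)+L^{p_2}(\Om)$ belongs to $L^{n/(n-2),\infty}_{\rm loc}(\overline\Om)$ and satisfies \eqref{vw}, then $u=0$.
\end{theorem}

\begin{remark}\label{Rtest}
In \cite{KT} the test functions in \eqref{vw} are of class $C^2(\overline\Om)$. These suffice in our proofs when $\partial\Om$ is $C^2$, but they cannot suffice for every $C^{1,1}$-domain. If $\partial\Om$ is nowhere $C^2$, the implicit function theorem forces $\nb\phi=0$ on $\partial\Om$ for every such $\phi$. Then $u=1$, $\bb=0$ would contradict Theorem \ref{T4}(i). The test class is enlarged in \cite{KPT} as well.
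\end{remark}

\section{Preliminaries}\label{S3}

\subsection{Basic estimates}

In this subsection and in Section \ref{S4}, $\Om$ may be any open set. We use two classical inequalities:
\begin{align}
\|\bb\|_{L^r(E)}&\le C(n,r)\,\beta\,|E|^{1/r-1/n}&&(1\le r<n),\label{weak}\\
\|w\bb\|_p&\le C(n,p)\,\beta\,\|\nb w\|_p&&(1<p<n,\ w\in X_p).\label{hardy}
\end{align}
The first follows by integrating the distribution function. The second is H\"older's inequality in Lorentz spaces \cite{ON} combined with the embedding $X_p\subset L^{p^*,p}$ \cite{Tar}. Neither uses the sign condition. By \eqref{hardy}, $\cB$ is bounded on $X_p\times X_{p'}$ for $n'<p<n$. Hence a $p$-weak solution with datum $\dv\F$, $\F\in L^p$, may be tested with any element of $X_{p'}$.

\begin{lemma}\label{LM}
For $\F\in L^2$, each of \eqref{P} and \eqref{D} has a unique weak solution $w$ with datum $\dv\F$, and $\|\nb w\|_2\le\|\F\|_2$.
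\end{lemma}

\begin{proof}
Applying \eqref{H} to $\phi^2$ gives $\cB(\phi,\phi)\ge\|\nb\phi\|_2^2$ on $C_c^\infty(\Om)$, hence on $X_2$. Now use the Lax--Milgram theorem.
\end{proof}

\begin{lemma}\label{sign}
Let $2\le q<n$, $0\le w\in X_q$, and $|\{w>0\}|<\infty$. Then $w\in X_r$ for $1<r\le q$, and $\int\bb\cdot\nb w\le0$.
\end{lemma}

\begin{proof}
Take $\phi_i\in C_c^\infty(\Om)$ tending to $w$ in $X_q$. The functions $\min\{\phi_i^+,w\}$ also tend to $w$ in $X_q$. They have compact support in $\Om$, so both conclusions hold for them by mollification. They vanish outside $E=\{w>0\}$. Since $|E|<\infty$ and $\bb\in L^{q'}(E)$ by \eqref{weak}, both conclusions pass to the limit.
\end{proof}

\begin{lemma}\label{Lswap}
Inequality \eqref{swap} holds for all bounded nonnegative $V,\Phi\in X_2$ that vanish outside a set of finite measure.
\end{lemma}

\begin{proof}
The first bound is obvious. For the second, put $h=\|V\|_\infty$ and apply Lemma \ref{sign} to $(h-V)\Phi$ and to $V\Phi$. This gives
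\[
\int(h-V)\,\bb\cdot\nb\Phi\ \le\ \int\Phi\,\bb\cdot\nb V\ \le\ -\int V\,\bb\cdot\nb\Phi .
\]
Both outer terms are at most $h\int|\bb||\nb\Phi|$ in absolute value.
\end{proof}

\subsection{Estimates for the Laplacian}

We take the following facts as known.
\begin{enumerate}[(A)]
\item The Laplacian is an isomorphism $W_0^{1,p}(D)\to W^{-1,p}(D)$ if $D$ is a bounded $C^1$-domain and $1<p<\infty$ \cite[Theorem 1.1]{JK}. It is an isomorphism $X_p(\R^n)\to X_{p'}(\R^n)^*$ if $n'<p<n$, by the $L^p$-boundedness of the Riesz transforms \cite{Ste}.
\item The Laplacian is an isomorphism $W^{2,q}(D)\cap W_0^{1,q}(D)\to L^q(D)$ if $D$ is a bounded $C^{1,1}$-domain and $1<q<\infty$ \cite[Theorem 9.15]{GT}. For $1<q<n$, every $f\in L^q(\R^n)$ equals $\dv\F$, where $\F$ is the gradient of its Newtonian potential, and $\|\F\|_{q^*}+\|\nb\F\|_q\le C\|f\|_q$ \cite{Ste}.
\end{enumerate}
Solutions obtained in different spaces from the same datum agree, by uniqueness on $D$ and by Liouville's theorem on $\R^n$.

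If $\Om$ is exterior, fix a ball $B$ and $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\R^n\setminus\Om$. If $\Om$ is bounded, let $B$ be any ball.

\begin{lemma}\label{CZ}
Let $\Om$ be a bounded or exterior $C^1$-domain, $2\le p<n$, and $w\in X_2$. Suppose that $\|w\|_{L^p(B)}\le K$ and $|\int\nb w\cdot\nb\phi|\le K\|\nb\phi\|_{p'}$ for all $\phi\in C_c^\infty(\Om)$. Then $w\in X_p$ and $\|\nb w\|_p\le C(n,p,\Om)K$.
\end{lemma}

\begin{proof}
For bounded $\Om$ this is (A). Otherwise let $(\zeta,D)$ be $(\chi,\Om\cap B)$ or $(1-\chi,\R^n)$. For $\phi\in C_c^\infty(D)$,
\[
\int\nb(\zeta w)\cdot\nb\phi=\int\nb w\cdot\nb(\zeta\phi)+\int_B w\,(2\nb\zeta\cdot\nb\phi+\phi\Delta\zeta).
\]
Sobolev's inequality gives $\|\phi\|_{L^{p'}(B)}\le C\|\nb\phi\|_{p'}$, so the right side is bounded by $CK\|\nb\phi\|_{p'}$. By (A) on $D$, both $\chi w$ and $(1-\chi)w$ lie in $X_p(\Om)$ with norm at most $CK$.
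\end{proof}

\section{Layers of weak solutions}\label{S4}

\subsection{Size and energy of a layer}

For $w\in X_q$, $2\le q<n$, and $k\in\mathbb Z$, define
\begin{gather*}
t_k=\inf\{t>0:|\{w>t\}|\le2^k\},\qquad E_k=\{t_{k+1}<w<t_k\},\\
w_k=\min\{(w-t_{k+1})^+,\ t_k-t_{k+1}\}.
\end{gather*}
We call $w_k$ the $k$th \emph{layer} of $w$. The levels $t_k$ are finite and nonincreasing. They tend to $0$ as $k\to\infty$ and to $\|w^+\|_\infty$ as $k\to-\infty$. Since $\nb w=0$ a.e.\ on each level set of $w$,
\begin{equation}\label{sum}
\nb w_k=\mathbf 1_{E_k}\nb w,\qquad\text{the $E_k$ are disjoint},\qquad w^+=\sum_kw_k\ \text{ in }X_q .
\end{equation}
Also $|\{w>t_k\}|\le2^k$, and $|\{w\ge t_k\}|\ge2^k$ when $t_k>0$. Therefore
\begin{equation}\label{meas}
|E_k|\le|\{w_k>0\}|\le2^{k+1},\qquad 2^{k/s}\|w_k\|_\infty\le\|w_k\|_s\quad(1\le s<\infty).
\end{equation}
By Lemma \ref{sign}, $w_k\in X_r$ for $1<r\le q$.

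\begin{lemma}\label{size}
Let $w\in X_2$, $n'<r\le2$, $r\le p<\infty$, and $H\in L^p$. Suppose that $\|\nb w_k\|_r\le\|H\|_{L^r(E_k)}$ for all $k$. Then the numbers $a_k=\|H\|_{L^p(E_k)}$ satisfy $\|a\|_{\ell^p}\le\|H\|_p$ and, with $C=C(n,p,r)$,
\[
\|w_k\|_\infty\le C\,2^{-k(1/p-1/n)}a_k,\qquad \int|\bb||\nb w_k|\le C\beta\,2^{k(1/p'-1/n)}a_k .
\]
\end{lemma}

\begin{proof}
The $\ell^p$-bound holds because the $E_k$ are disjoint. H\"older's inequality gives $\|\nb w_k\|_r\le C2^{k(1/r-1/p)}a_k$. Insert this into
\begin{gather*}
2^{k(1/r-1/n)}\|w_k\|_\infty\le\|w_k\|_{r^*}\le C\|\nb w_k\|_r,\\
\int|\bb||\nb w_k|\le\|\bb\|_{L^{r'}(E_k)}\|\nb w_k\|_r\le C\beta\,2^{k(1/r'-1/n)}\|\nb w_k\|_r ,
\end{gather*}
which follow from \eqref{meas}, Sobolev's inequality and \eqref{weak}.
\end{proof}

\begin{lemma}\label{energy}
Let $2\le q<n$, $\F\in L^q$, and let $w$ be a $q$-weak solution of \eqref{P} or \eqref{D} with datum $\dv\F$. Then
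\[
\|\nb w_k\|_2\le\|\F\|_{L^2(E_k)}\quad\text{for all }k .
\]
The same holds for subsolutions, that is, if $=$ is replaced by $\le$ for nonnegative test functions.
\end{lemma}

\begin{proof}
Write $w_k=T(w)$. Then $w\nb w_k=\nb P(w)$ and $w_k\nb w=\nb Q(w)$, where
\[
P(t)=\int_0^tsT'(s)\,ds,\qquad Q(t)=\int_0^tT(s)\,ds .
\]
Both functions are Lipschitz, nonnegative, and zero for $t\le t_{k+1}$. Lemma \ref{sign} gives $\int w\,\bb\cdot\nb w_k\le0$ and $\int w_k\,\bb\cdot\nb w\le0$. So both $\cB(w,w_k)$ and $\cB(w_k,w)$ are at least $\|\nb w_k\|_2^2$. Testing either equation with $w_k\in X_{q'}$ yields
\[
\|\nb w_k\|_2^2\le-\int\F\cdot\nb w_k\le\|\F\|_{L^2(E_k)}\|\nb w_k\|_2 .\qedhere
\]
\end{proof}

\subsection{The drift term}

\begin{proposition}\label{drift}
Let $2\le p<n$ and $\F\in L^2\cap L^p$, and let $w$ be the weak solution of \eqref{P} or \eqref{D} with datum $\dv\F$. Then for all $\phi\in C_c^\infty(\Om)$,
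\begin{equation}\label{key}
\Big|\int w\,\bb\cdot\nb\phi\Big|+\Big|\int\phi\,\bb\cdot\nb w\Big|\le C(n,p)\,\beta\,\|\F\|_p\|\nb\phi\|_{p'} .
\end{equation}
Moreover, $\|w\|_{L^p(B)}\le C(n,p,|B|)\|\F\|_p$ for every ball $B$.
\end{proposition}

\begin{proof}
Since $-w$ is the solution for $-\F$, it is enough to prove the bounds with $w^+,\phi^+$ in place of $w,\phi$. Put
\[
\sigma=\frac1p-\frac1n>0,\qquad\tau=\frac1{p'}-\frac1n>0 .
\]
By Lemma \ref{energy}, Lemma \ref{size} applies to $w$ with $r=2$ and $H=\F$. It applies trivially to $\phi$, with both exponents equal to $p'$ and $H=\nb\phi$. We obtain sequences with $\|a\|_{\ell^p}\le\|\F\|_p$ and $\|c\|_{\ell^{p'}}\le\|\nb\phi\|_{p'}$ such that
\begin{align*}
\|w_k\|_\infty&\le C2^{-k\sigma}a_k,&\int|\bb||\nb w_k|&\le C\beta\,2^{k\tau}a_k,\\
\|\phi_j\|_\infty&\le C2^{-j\tau}c_j,&\int|\bb||\nb\phi_j|&\le C\beta\,2^{j\sigma}c_j .
\end{align*}
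The right side of \eqref{swap} is symmetric in $V$ and $\Phi$, so Lemma \ref{Lswap} gives
\[
\Big|\int w_k\,\bb\cdot\nb\phi_j\Big|+\Big|\int\phi_j\,\bb\cdot\nb w_k\Big|
\le C\beta\,\gamma_{k-j}\,a_kc_j,\qquad\gamma_m=\min\{2^{m\tau},2^{-m\sigma}\}.
\]
By \eqref{sum} and the continuity of both integrals on $X_2\times X_2$, we may sum over $j$ and $k$. Since $\gamma\in\ell^1(\mathbb Z)$, H\"older's inequality gives
\[
\sum_{j,k}\gamma_{k-j}a_kc_j=\sum_m\gamma_m\sum_ja_{j+m}c_j\le\|\gamma\|_{\ell^1}\|a\|_{\ell^p}\|c\|_{\ell^{p'}} .
\]
This proves \eqref{key}. Finally, by \eqref{meas},
\[
\|w^+\|_{L^p(B)}\le C\|\F\|_p\sum_k2^{-k\sigma}\min\{2^{k+1},|B|\}^{1/p},
\]
and the series converges because $0<\sigma<1/p$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
The case $p=2$ is Lemma \ref{LM}.

\emph{The case $2<p<n$.} Suppose first that $\F\in L^2\cap L^p$, and let $w$ be the weak solution of either problem. The equation and Proposition \ref{drift} show that $w$ satisfies the hypotheses of Lemma \ref{CZ} with $K=C(1+\beta)\|\F\|_p$. Hence $w\in X_p$ and \eqref{main} holds. As $L^2\cap L^p$ is dense in $L^p$, existence and \eqref{main} follow for all $\F\in L^p$.

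If $w$ is a $p$-weak solution with $\F=0$, then all layers of $w$ and of $-w$ vanish by Lemma \ref{energy}. Thus $w=0$, which proves uniqueness.

\emph{The case $n'<p<2$.} By the Hahn--Banach theorem, every functional on $X_p$ has the form $\phi\mapsto-\int\F\cdot\nb\phi$, with $\|\F\|_{p'}$ equal to its norm. So the previous case says that
\[
w\mapsto\cB(w,\cdot)\qquad\text{and}\qquad w\mapsto\cB(\cdot,w)
\]
are isomorphisms $X_{p'}\to X_p^*$ whose inverses have norm at most $C(1+\beta)$. Their adjoints are the same two maps, in the opposite order, acting $X_p\to X_{p'}^*$. These are therefore isomorphisms with the same bound.
\end{proof}

\begin{remark}\label{cons}
The solution does not depend on $p$. Indeed, let $\F\in L^2\cap L^p$. For $p>2$ the $p$-weak solution is the weak solution by construction. For $p<2$, let $u$ be the weak or the $p$-weak solution of \eqref{P}, and let $v\in X_2\cap X_{p'}$ solve \eqref{D} with datum $\dv\G$, $\G\in C_c^\infty$. Then $\int\G\cdot\nb u=-\cB(u,v)=\int\F\cdot\nb v$, which determines $u$. Problem \eqref{D} is handled in the same way. By density, the $p$-weak and $q$-weak solutions agree whenever $\F\in L^p\cap L^q$.
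\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
Denote the datum of either problem by $f$ and its solution by $w$. Since $n'<q^*<n$, fact (B) and Theorem \ref{T1} give unique solvability and
\[
\|\nb w\|_{q^*}+\|w\|_{q^{**}}\le C(1+\beta)\|f\|_q\qquad(1<q<n/2).
\]
By Remark \ref{cons} and real interpolation \cite[Theorem 5.3.1]{BL}, the norms on the left may be replaced by those of $L^{q^*,q}$ and $L^{q^{**},q}$. H\"older's inequality in Lorentz spaces then gives
\[
\|\bb\cdot\nb w\|_q\le C\beta(1+\beta)\|f\|_q,\qquad
\|w\dv\bb\|_q\le C\|\dv\bb\|_{L^{n/2,\infty}}(1+\beta)\|f\|_q ,
\]
the second bound being needed only in (i). The equation now bounds $\|\Delta w\|_q$ as required. Finally, (B) gives $\|\nb^2w\|_q\le C(\|\Delta w\|_q+\|\nb w\|_{q^*})$. In the exterior case we apply it to $\chi w$ and $(1-\chi)w$ separately.
\end{proof}

\section{Global H\"older regularity}\label{S6}

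In this section $\Om$ is a bounded Lipschitz domain. Proposition \ref{holder} below is known: see \cite{NU} for the interior estimate and \cite{KT,KPT} for the global one. We follow Moser's logarithmic argument \cite{Mos}, with the next lemma in place of his iteration.

\begin{lemma}\label{sup}
Let $D\subset\Om$ be open, $n<p<\infty$ and $\G\in L^p(D)$. If $z\in W_0^{1,2}(D)$ and $\cL z\le\dv\G$ in $D$, then $z\le C(n,p)|D|^{1/n-1/p}\|\G\|_{L^p(D)}$.
\end{lemma}

\begin{proof}
Lemmas \ref{energy} and \ref{size} on $D$ give $\|z_k\|_\infty\le C2^{k(1/n-1/p)}\|\G\|_{L^p(D)}$. Also $z_k=0$ when $2^k\ge|D|$. Sum over $k$.
\end{proof}

Consider balls $B_R=B_R(x_0)$ with $x_0\in\overline\Om$ and $R\le1$. Call $B_R$ \emph{admissible} if $B_R\subset\Om$ or $|B_{R/2}\setminus\Om|\ge\kappa R^n$. Since $\Om$ is Lipschitz, we can fix $\kappa=\kappa(\Om)>0$ so that at least one of $B_R$ and $B_{R/4}$ is always admissible.

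\begin{lemma}\label{decay}
Let $B_R$ be admissible. If $h\in W_0^{1,2}(\Om)\cap L^\infty$ and $\cL h=0$ in $\Om\cap B_R$, then $\osc_{B_{R/4}}h\le\theta\osc_{B_R}h$, where $\theta=\theta(n,\kappa,\beta)<1$.
\end{lemma}

\begin{proof}
Hypothesis \eqref{H} is scale invariant, so let $R=1$. Let $\mu\pm\omega$ be the essential supremum and infimum of $h$ on $B_1$; we may assume $\omega>0$. Replacing $h$ by $-h$ if necessary, we arrange that $h\le\mu$ on at least half of $B_{1/2}$ if $B_1\subset\Om$, and that $\mu\ge0$ otherwise. For $0<\lambda<1$ define on $B_1$
\[
s=\lambda(h-\mu)^+/\omega,\qquad W=\Psi(s),\qquad\Psi(t)=-\log(1-t^2).
\]
Then $W$ is bounded and nonnegative. It vanishes on $B_1\setminus\Om$ and on a subset of $B_{1/2}$ of measure at least $c(n,\kappa)>0$. The constants below do not depend on $\lambda$.

We have $\Psi'(0)=0$ and $\Psi''\ge(\Psi')^2$. For $0\le\psi\in C_c^\infty(B_1)$, testing the equation with $\Psi'(s)\psi\in W_0^{1,2}(\Om\cap B_1)$ therefore gives
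\begin{equation}\label{log}
\int\big(\nb W\cdot\nb\psi-\psi\,\bb\cdot\nb W+\psi|\nb W|^2\big)\le0 .
\end{equation}
Taking for $\psi$ the square of a cut-off function, we get $\|\nb W\|_{L^2(B_{1/2})}\le C(1+\|\bb\|_{L^2(B_1)})\le C$. Poincar\'e's inequality then gives $\|W\|_{L^2(B_{1/2})}\le C$.

Now let $m=3n$ and $Z=\eta^mW$, where $\eta\in C_c^\infty(B_{1/2};[0,1])$ equals $1$ on $B_{1/4}$. Then $Z\in W_0^{1,2}(D)$ with $D=\Om\cap B_{1/2}$. By \eqref{log} and Young's inequality, in $D$,
\begin{align*}
\cL Z&\le-\eta^m|\nb W|^2-2\nb\eta^m\cdot\nb W+W\cL(\eta^m)\\
&\le C+C(1+|\bb|)\eta^{m-2}W=:e .
\end{align*}
By (B), $e=\dv\G$ in $D$ with $\|\G\|_{3n/2}\le C\|e\|_{L^{3n/5}(D)}$. Since $\eta^{m-2}W=Z^{1-2/m}W^{2/m}$, Lemma \ref{sup} and H\"older's inequality give
\[
\|Z\|_\infty\le C+C\big\|1+|\bb|\big\|_{L^{3n/4}(D)}\|W\|_{L^2(D)}^{2/m}\|Z\|_\infty^{1-2/m}\le C+C\|Z\|_\infty^{1-2/m}.
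\]
Thus $W\le C$ on $B_{1/4}$, that is, $s\le\theta_0<1$ there. Letting $\lambda\to1$ gives $h\le\mu+\theta_0\omega$ on $B_{1/4}$. The lemma follows with $\theta=(1+\theta_0)/2$.
\end{proof}

\begin{proposition}\label{holder}
Let $n<p<\infty$ and $g\in W^{-1,p}(\Om)$. The weak solution of \eqref{D} satisfies $\|v\|_{C^\alpha(\overline\Om)}\le C\|g\|_{W^{-1,p}}$, where $\alpha\in(0,1-n/p]$ and $C$ depend only on $n,p,\Om,\beta$.
\end{proposition}

\begin{proof}
Write $g=\dv\G$ with $\|\G\|_p\le C\|g\|_{W^{-1,p}}$. Lemma \ref{sup} gives $\|v\|_\infty\le C\|\G\|_p$. For an admissible ball $B_R$, let $z\in W_0^{1,2}(\Om\cap B_R)$ solve $\cL z=g$ (Lemma \ref{LM}). Then $|z|\le CR^{1-n/p}\|\G\|_p$ by Lemma \ref{sup}, and Lemma \ref{decay} applies to $v-z$. Hence for every ball $B_R$, admissible or not,
\[
\osc_{B_{R/16}}v\le\theta\osc_{B_R}v+CR^{1-n/p}\|\G\|_p .
\]
This implies $\osc_{B_R}v\le CR^\alpha\|\G\|_p$ in the usual way \cite[Lemma 8.23]{GT}.
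\end{proof}

\section{Proofs of Theorems \ref{T3}, \ref{T4} and \ref{T5}}\label{S7}

The arguments for Theorems \ref{T3} and \ref{T4} follow Kim and Tsai \cite{KT}. They no longer need $\dv\bb\in L^{n/2,\infty}$, because Theorem \ref{T1} does not. We use the Miranda--Nirenberg inequality \cite{Ni}: on a bounded $C^{1,1}$-domain, for $1<r<n$ and $0<\alpha<1$,
\begin{equation}\label{MN}
\|\nb z\|_s\le C\big(\|z\|_{W^{2,r}}+\|z\|_{C^\alpha}\big),\qquad s=\frac{2-\alpha}{1-\alpha}\,r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Assume $\|g\|_{W^{-1,p}}=1$. Take $\alpha$ from Proposition \ref{holder}, and choose $r\in(1,n/2)$ so that $s>n$ in \eqref{MN}. By Theorem \ref{T1} and \eqref{weak},
\[
\|\bb\cdot\nb v\|_r\le\|\bb\|_{2r}\|\nb v\|_{2r}\le C .
\]
By (A) and (B), $v=y+z$, where $-\Delta y=g$, $-\Delta z=\bb\cdot\nb v$ and $\|y\|_{W_0^{1,p}}+\|z\|_{W^{2,r}}\le C$. Proposition \ref{holder} and Morrey's inequality give $\|z\|_{C^\alpha}\le C$. So $\|\nb z\|_s\le C$ by \eqref{MN}, and we take $n+\varepsilon=\min\{p,s\}$.

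(ii) We may assume $q<n$. Then $L^q\subset W^{-1,q^*}$ with $q^*>n$. By (i) and \eqref{weak}, $\|\bb\cdot\nb v\|_t\le C\|g\|_q$ for some $t\in(n/2,q]$. Apply (B) to $-\Delta v=g+\bb\cdot\nb v$.
\end{proof}

We next enlarge the class of test functions in \eqref{vw}. Let $1<t<n$, and let $\phi\in W^{2,t}(\Om)\cap W_0^{1,t}(\Om)$ have bounded support. A partition of unity, flattening of the boundary, odd reflection and mollification approximate $\phi$ in $W^{2,t}$ by test functions as in \eqref{vw}, with supports in a fixed ball. If $\partial\Om$ is $C^2$, the approximations are $C^2$. By \eqref{hardy}, applied to an extension of $\nb\phi$, the operator $\cL$ is continuous from $W^{2,t}$ to $L^t$. Hence
\begin{equation}\label{ext}
\int_\Om u\,\cL\phi=0\quad\text{for all such $\phi$, if $u\in L^{t'}_{\rm loc}(\overline\Om)$ satisfies \eqref{vw}.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
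(i) Let $t=n/2+\delta$ be given by Theorem \ref{T3}(ii) for $q=3n/4$, and put $r=t'$. Every $g\in C_c^\infty(\Om)$ equals $\cL v$ for some $v\in W^{2,t}\cap W_0^{1,t}$. Thus $\int ug=0$ by \eqref{ext}.

(ii) Uniqueness follows from (i) and Sobolev's inequality. For existence, let $S$ be the solution operator of \eqref{D}. By Theorem \ref{T3}(i), the functional $g\mapsto\langle f,Sg\rangle$ is bounded on $L^q$ for every $q\in(n/2,n)$. It is therefore represented by a function $u$ lying in $L^s$ for all $s<n/(n-2)$. Then $u\bb\in L^p$ for all $p<n'$, and (A) gives $\bar u\in\bigcap_{1<p<n'}W_0^{1,p}$ with $-\Delta\bar u=f-\dv(u\bb)$.

Given $h\in C_c^\infty(\Om)$, solve $-\Delta\phi=h$ by (B). Then $\nb\phi$ is bounded and $\phi=S(h-\bb\cdot\nb\phi)$. Hence
\[
\int uh=\langle f,\phi\rangle+\int u\,\bb\cdot\nb\phi=\int\nb\bar u\cdot\nb\phi=\int\bar uh .
\]
So $u=\bar u$, and this function solves \eqref{P}.
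\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $g\in C_c^\infty(\Om)$. By (B), Theorem \ref{T1} and Remark \ref{cons}, the weak solution $v$ of \eqref{D} lies in $X_s$ for all $s\in(n',n)$. Let $\eta_R=\eta(\cdot/R)$, where $\eta\in C_c^\infty(B_2(0))$ equals $1$ on $B_1(0)$. For large $R$,
\[
\cL(\eta_Rv)=g-e_R,\qquad e_R=2\nb\eta_R\cdot\nb v+v\Delta\eta_R+v\,\bb\cdot\nb\eta_R .
\]
Inequality \eqref{hardy}, for $\bb$ and for $1/|x|$, gives $\|e_R\|_s=O(1/R)$ for $n'<s<n$. If $1<t\le n'$, H\"older's inequality gives $\|e_R\|_t=O(R^{n/t-n/s-1})$, and the exponent is negative for $s$ close to $n'$. Thus $e_R\to0$ in $L^t$ for every $t\in(1,n)$.

Theorem \ref{T3}(ii) on $\Om\cap B_{3R}(0)$ shows that $\eta_Rv\in W^{2,t}$ for some $t\in(n/2,n)$. Since $t'<n/(n-2)$, we have $u\in L^{t'}_{\rm loc}(\overline\Om)$, and \eqref{ext} gives $\int ug=\int ue_R$. The right side tends to $0$ as $R\to\infty$, because $p_1',p_2'\in(1,n)$. Hence $u=0$.
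\end{proof}

\end{document}
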